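\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{obs}{Remark}[section]
\newtheorem{defin}{Definition}[section]
\numberwithin{equation}{section}
\def\lgl{\langle}
\def\rgl{\rangle}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\eps{\varepsilon}
\def\cP{\mathcal{P}}
\def\cK{\mathcal{K}}
\def\bfe{\mathsf{e}}

\begin{document}
\title[Energy Cascades for Gaussian Data]{Energy cascades and flux locality in the Navier-Stokes equations for almost every Gaussian datum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The energy flux of unforced Navier-Stokes flows on the torus is computed for almost every Gaussian datum with energy spectrum $\kappa^{-1-2h}$, $1/3<h<1$. The result holds at small times $t$, for every Leray-Hopf solution, uniformly as the viscosity vanishes. It reaches, up to a logarithm, the scale whose turnover time is $t$; in the lower part of the range a set of vanishing volume is discarded. The flux is directed toward small scales in three dimensions and toward large scales in two, and it is local in scale. For the spectrum $\kappa^{-2}$ it is constant across the range, with an explicit value, and the four-fifths law holds.
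\end{abstract}
\maketitle

\section{introduction}

Kolmogorov's picture of turbulence \cite{K} makes three assertions about the kinetic energy in the inertial range. It moves toward small scales, it does so at a rate independent of the scale, and it is handed over between eddies of comparable size. Kraichnan \cite{Kr1} predicted the opposite direction in the plane. The Navier-Stokes equations (NSE) cannot impose a direction on all flows, since the flux is odd in the velocity. The assertions concern \emph{typical} flows. A proof must therefore extract a sign from the dynamics, for solutions that are not known to be smooth or unique. (See \cite{Dr} for a recent survey.)

\medskip

Rigorous work has mostly followed two routes. The first derives the cascade from a hypothesis on the solution. Foias, Manley, Rosa and Temam \cite{FMRT} assume that the Taylor scale is small and work with wave numbers. Dascaliuc and Gruji\'c \cite{DG}, whose paper is our starting point, obtain the cascade and a form of locality in physical space under a condition of the same kind. The exact laws of \cite{DR,E1,BCPW,N} give a nonzero flux once some form of anomalous dissipation is granted. The second route constructs special flows, as in the forced examples of anomalous dissipation in \cite{BD,CP}.

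For typical data there is a formal argument. One takes a Gaussian datum and expands the solution to second order in time \cite{PR,FF}. The transfer integral that appears is also that of the Markovian random coupling model \cite{FLB}, whose constant-flux spectrum is $\kappa^{-2}$. The change of direction between two and three dimensions is known within such closures \cite{FF}. Our aim is to prove these predictions for the NSE themselves.

\medskip

Let $\bar u_\ell$ be the velocity mollified at the length $\ell$. The rate at which energy leaves the scales above $\ell$ near a given point is
\[
\Pi_\ell(u)=-\nabla\bar u_\ell:\bigl(\overline{(u\otimes u)}_\ell-\bar u_\ell\otimes\bar u_\ell\bigr).
\]
Denote by $\Phi_\ell$ its average against a fixed smooth weight, for instance a cut-off on a ball. (This is the usual flux between scales \cite{E2}; the flux in \cite{DG} is a transport into balls.)

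Take a homogeneous Gaussian datum whose increments over the distance $\ell$ have size $\ell^h$. We allow $1/3<h<1$, that is, every spectrum strictly between $\kappa^{-5/3}$ and $\kappa^{-3}$. The law is invariant under $u_0\mapsto-u_0$, so no direction is built into it. The eddies whose turnover time is $t$ have size
\[
\lambda=t^{1/(1-h)}.
\]
We show that, almost surely, \emph{every} Leray-Hopf solution with $\nu t\le\lambda^2$ satisfies
\begin{equation}\label{law}
\Phi_\ell(u(t))=(\eps+o(1))\,t\,\ell^{4h-2},\qquad t\to0,
\end{equation}
where $\eps>0$ in three dimensions and $\eps<0$ in two. The law holds from $\lambda$ up to a much larger power of $t$, with logarithmic margins at both ends. In the lower part of this range (all of it if $h\le2/5$), a set of vanishing volume is left out of the average. The precise statement is Theorem \ref{main}.

At $h=1/2$ the right side of (\ref{law}) does not depend on $\ell$. In three dimensions the flux is then $\frac54\pi^4t$ for $t^2\ll\ell\ll t^{1/2}$. For $t^{4/5}\ll\ell\ll t^{1/2}$ nothing is left out, and the four-fifths law holds as well. For $h>1/2$ we also compute the energy that the large scales actually lose, over the whole range and with nothing left out (Theorem \ref{budget}).

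\medskip

An expansion in time cannot prove this. The datum is not Lipschitz, and as $\nu\to0$ the scales below $\lambda$ go through arbitrarily many turnovers before time $t$. The solution may be singular there. Moreover, eddies of size $\ell\ll t$ are swept over many times their own length.

We compare the solution with a smooth Euler flow that resolves the datum almost down to $\lambda$. The weak-strong energy estimate, which goes back to Leray \cite{L}, controls the difference in $L^2$. We complement it with a duality estimate showing that the difference stays at small scales. Its effect on the flux is then negligible when $h>1/3$, the Onsager threshold of \cite{CET}. Sweeping is removed by following increments along particle paths; the improved time regularity in that frame is an idea familiar from Isett's work \cite{I}. Gaussian concentration then reduces the problem to the transfer integral, which we evaluate in closed form.

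\medskip

The last section is devoted to \emph{locality}. The known estimates \cite{E2,CCFS,EA} bound the nonlocal interactions in terms of an assumed H\"older or Besov norm of the solution. We compare these interactions with the flux itself. Scales $2^j$ times smaller than $\ell$ carry a fraction $O(2^{-2hj})$ of it, and scales $2^j$ times larger carry a fraction $O(2^{-2(1-h)j})$.

We know of no earlier proof of the direction, constancy and locality of the flux for almost every datum of a Gaussian ensemble and for all weak solutions. The result has definite limits. It describes the onset of the cascade rather than a stationary state. It excludes the endpoint $h=1/3$. It also does not prove anomalous dissipation, since we cannot tell whether the energy delivered to the small scales is dissipated or stored there.

\section{preliminaries}

We study the equations
\begin{equation}\label{nse}
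\partial_tu+u\cdot\nabla u+\nabla p=\nu\Delta u,\qquad\nabla\cdot u=0
\end{equation}
on $\T^d=(\R/2\pi\mathbb Z)^d$, $d\in\{2,3\}$, with normalized measure. Write $\lgl f\rgl$ for the mean, $(f,g)=\lgl f\cdot g\rgl$, and $\|f\|$ for the $L^2$ norm. Let $H$ be the space of mean-free, divergence-free $L^2$ fields. Regarding functions as periodic on $\R^d$, put
\[
\delta_rf(x)=f(x+r)-f(x),\quad[f]_h=\sup_{r\ne0}\frac{\|\delta_rf\|_\infty}{|r|^h},\quad\|f\|_{C^h}=\|f\|_\infty+[f]_h.
\]
Fix a smooth radial $0\le\zeta\le1$, equal to $1$ for $|k|\le1$ and to $0$ for $|k|\ge2$. Let $P_K$ have the symbol $\zeta(k/K)$, and set $\Delta_K=P_{2K}-P_K$.

\begin{defin}
Let $\nu\ge0$ and $u_0\in H$. A \emph{solution} is a weakly continuous map $u:[0,\infty)\to H$ with $u(0)=u_0$ that satisfies (\ref{nse}) in distributions, together with
\[
\|u(t)\|^2+2\nu\int_0^t\|\nabla u\|^2\,ds\le\|u_0\|^2\qquad\text{for all }t.
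\]
\end{defin}

For $\nu>0$ this class contains all Leray-Hopf solutions and is never empty. For $\nu=0$ the viscous terms are omitted throughout.

\begin{defin}
Let $1/3<h<1$ and $m=d/2+h$. The \emph{Gaussian datum} $u_0$ is the centered Gaussian element of $H$ with covariance $(-\Delta)^{-m}$. Thus
\[
\E\,\hat u_0(k)\otimes\hat u_0(k')=\mathbf 1_{k+k'=0}\,|k|^{-2m}\Bigl(I-\frac{k\otimes k}{|k|^2}\Bigr).
\]
\end{defin}

We use two standard facts about a polynomial $Z$ of degree at most $n$ in $u_0$. Since $m>1$, the Gaussian Poincar\'e inequality \cite{Bo} gives
\begin{equation}\label{poinc}
\operatorname{Var}Z\le\E\sup\{|DZ(u_0)z|^2:\ z\in H,\ \|\nabla z\|\le1\}.
\end{equation}
Hypercontractivity \cite{J} gives $\mathbb P\bigl(|Z|>s^{n/2}(\E Z^2)^{1/2}\bigr)\le Ce^{-cs}$. Suppose that at most $2^{Cj}$ such polynomials are given for each $j$. By the Borel-Cantelli lemma, almost surely all of them satisfy, for large $j$,
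\begin{equation}\label{net}
|Z|\le C'j^{n/2}(\E Z^2)^{1/2}.
\end{equation}
Applying this to the values of $\Delta_Ku_0$ on a grid of mesh $c/K$ and using Bernstein's inequality, we have almost surely
\begin{equation}\label{data}
\|\Delta_Ku_0\|_\infty\lesssim K^{-h}(\log2K)^{1/2},\qquad K=1,2,4,\dots
\end{equation}
The same tail bound gives (\ref{data}) in every $L^q(\mathbb P)$, $q<\infty$.

\medskip

From now on $t$ is small, $L=\log(1/t)$, $\lambda=t^{1/(1-h)}$, and
\begin{equation}\label{range}
0\le\nu\le\lambda^2/t,\qquad\lambda L^A\le\ell\le L^{-A},\qquad0\le s\le t.
\end{equation}
Let $R$ and $M$ be the largest powers of two not exceeding $L^{A_0}$ and $\lambda^{-1}L^{-A_1}$, respectively. Put $\eta=tM^{1-h}$. Then
\begin{equation}\label{param}
\eta\approx L^{-(1-h)A_1},\qquad M\ell\ge\tfrac12L^{A-A_1}.
\end{equation}
The exponents $A_0$, $A_1$, $A$ depend only on $d$ and $h$, and are chosen large in this order.

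Constants in $\lesssim$ do not depend on $t,s,\ell,\nu$ or the solution; in pathwise bounds they may depend on the datum. We write $X\preceq Y$ for $X\lesssim L^CY$, where $C=C(d,h)$ is \emph{independent of} $A_0,A_1,A$. The symbol $o(1)$ refers to $t\to0$ and is uniform over (\ref{range}) and over all solutions.

Let $v$ be the smooth Euler flow with datum $v_0=P_Mu_0$. Denote its flow map by $X_s$ and its acceleration by
\[
a=\partial_sv+v\cdot\nabla v=\nabla\Delta^{-1}\partial_i\partial_j(v_iv_j).
\]
The last expression does not change when a constant is subtracted from $v$. Hence
\begin{equation}\label{press}
P_Ka(x+y)=\int_{\R^d}\cK_K(y-r)\,[\delta_rv(x)\otimes\delta_rv(x)]\,dr,\qquad\cK_K=K^{d+1}\cK(K\,\cdot).
\end{equation}
The symbol of $\cK$ is $\zeta$ times a function homogeneous of degree one. So $|\nabla^n\cK(r)|\lesssim(1+|r|)^{-d-1-n}$, and $\cK_2-\cK_1$ is a Schwartz function. In particular,
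\begin{equation}\label{ablock}
\|\Delta_Ka\|_\infty\lesssim\min\bigl\{K^{1-2h}[v]_h^2,\ K^{-h}[v]_h\|\nabla v\|_\infty\bigr\}.
\end{equation}
Also, summing over dyadic blocks shows that a homogeneous multiplier $\mathcal T$ of order zero, smooth off the origin, satisfies
\begin{equation}\label{logineq}
\|\mathcal Tf\|_\infty\lesssim\|f\|_\infty\log N+N^{-1}\|f\|_{H^3},\qquad N\ge2.
\end{equation}

\begin{lem}\label{ref}
Almost surely, for small $t$ the flow $v$ is smooth on $[0,t]$, with $\|v\|_{H^n}\lesssim_nM^n$ and
\begin{equation}\label{vb}
\|v\|_{C^h}\lesssim L^{1/2},\qquad\|\nabla v\|_\infty\preceq M^{1-h},\qquad\int_0^t\|\nabla v\|_\infty\,ds\le1.
\end{equation}
Moreover, for all $x$ and $r$,
\begin{equation}\label{frozen}
|\delta_rv(s,X_s(x))-\delta_rv_0(x)|\preceq\eta^h|r|^h.
\end{equation}
\end{lem}

\begin{proof}
The norm bounds hold for $v_0$ by (\ref{data}). As long as $\int_0^s\|\nabla v\|_\infty\le1$, the flow stays smooth, and $\|\operatorname{curl}v\|_\infty$ and $\|v\|_{H^n}$ grow at most by constant factors \cite{BKM}. Then (\ref{logineq}) with $N=M^3$ gives $\|\nabla v\|_\infty\preceq M^{1-h}$. The integral is therefore $\preceq\eta$, which is $o(1)$ for large $A_1$. By continuity these bounds hold up to time $t$.

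The second bound in (\ref{ablock}) gives $\|a\|_{C^h}\lesssim[v]_h\|\nabla v\|_\infty$. The field $V=v\circ X_s$ satisfies $\partial_sV=a\circ X_s$, and $\|\nabla X_s-I\|_\infty\preceq\eta$. Gronwall's inequality now yields the first bound in (\ref{vb}) and $[V-v_0]_h\preceq\eta$.

Finally, define $r'$ by $X_s(x+r')=X_s(x)+r$. Then $|r'-r|\preceq\eta|r|$ and $\delta_rv(s,X_s(x))=\delta_{r'}V(x)$. Replacing $V$ by $v_0$, and then $r'$ by $r$, proves (\ref{frozen}).
\end{proof}

Let $u$ be any solution with datum $u_0$, and put $w=u-v$. For a smooth divergence-free field $g(s,x)$ the two equations give, in integrated form,
\begin{equation}\label{weak}
\frac d{ds}(g,w)=(\partial_sg+v\cdot\nabla g,w)+(w\cdot\nabla g,v)+(w\cdot\nabla g,w)-\nu(\nabla u,\nabla g).
\end{equation}

\begin{lem}\label{rem}
Almost surely,
\begin{equation}\label{wb}
\|w(s)\|^2+\nu\int_0^t\|\nabla u\|^2\preceq M^{-2h}.
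\end{equation}
If a vector field $\Theta$ satisfies $\|\Theta\|_\infty\preceq\ell^{2h-1}$ and $[\Theta]_h\preceq\ell^{h-1}$, then
\begin{equation}\label{dual}
|(\Theta,w(s))|\preceq\mathsf r:=\ell^{3h-2}M^{-1}+\ell^{h-1}M^{-2h}.
\end{equation}
\end{lem}

\begin{proof}
Test the equation for $u$ with $v$ and use the energy inequality. This gives
\[
\tfrac12\|w(s)\|^2+\nu\int_0^s\|\nabla u\|^2\le\tfrac12\|w(0)\|^2-\int_0^s(w\cdot\nabla v,w)+\nu\int_0^s(\nabla u,\nabla v).
\]
Here $\|w(0)\|_\infty\preceq M^{-h}$ by (\ref{data}), and $\nu t\|\nabla v\|^2\preceq M^{-2h}$ because $\nu t\le M^{-2}$. Young's and Gronwall's inequalities give (\ref{wb}).

Next let $1\le K\le M$, and let $f_*$ have frequencies at most $2K$ and $\|f_*\|_\infty\le1$. We claim that
\begin{equation}\label{block}
|(f_*,w(s))|\preceq K^{1-h}M^{-1}.
\end{equation}
Let $f$ be transported componentwise by $v$ on $[0,s]$, with $f(s)=f_*$. By Lemma \ref{ref}, $\|f\|_\infty\le1$, $\|\nabla f\|_\infty\lesssim K$ and $\|f\|_{H^4}\lesssim M^C$. Write $f=g+\nabla\theta$ with $\nabla\cdot g=0$. By (\ref{logineq}), $g$ and $\nabla\theta$ are $\preceq1$, and their gradients are $\preceq K$.

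Use this $g$ in (\ref{weak}). Since $w$ is orthogonal to gradients and $\nabla^2\theta$ is symmetric, the first term on the right equals $-(w\cdot\nabla\nabla\theta,v)$. With $g'=g-\nabla\theta$, the first two terms add up to
\[
(w\cdot\nabla g',v)=-(w\cdot\nabla P_Kv,g')+(w\cdot\nabla g',v-P_Kv).
\]
This is $\preceq K^{1-h}M^{-h}$ in absolute value. The third term is $\preceq KM^{-2h}\le K^{1-h}M^{-h}$. As $t\le M^{h-1}$, the time integrals of these terms obey (\ref{block}). The viscous term contributes $\preceq K(\nu t)^{1/2}M^{-h}\le KM^{-1-h}$. The initial term has the same bound, because $w(0)$ has no frequencies below $M$. This proves (\ref{block}).

Now take a dyadic $K_0\approx1/\ell$ and write
\[
\Theta=P_{K_0}\Theta+\sum_{K_0\le K<M}\Delta_K\Theta+(1-P_M)\Theta .
\]
The sup norms of the pieces are $\preceq\ell^{2h-1}$, $\ell^{h-1}K^{-h}$ and $\ell^{h-1}M^{-h}$, respectively. Apply (\ref{wb}) to the last piece and (\ref{block}) to the other $O(L)$ pieces. Each contributes $\preceq\mathsf r$.
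\end{proof}

The size of this error relative to the expected flux is
\begin{equation}\label{small}
\frac{\mathsf r}{t\ell^{4h-2}}=\eta^{-1}\bigl[(M\ell)^{-h}+(M\ell)^{1-3h}\bigr].
\end{equation}
Since $h>1/3$, any quantity $\preceq\mathsf r$ is $o(1)\,t\ell^{4h-2}$ once $A$ is large.

\section{Localized Energy and Flux; Ensemble Averages}

Fix a smooth, radial, compactly supported probability density $\varphi$. Put $\varphi_\ell=\ell^{-d}\varphi(\cdot/\ell)$ and $\bar u_\ell=\varphi_\ell*u$. The resolved energy, the subscale stress and the flux density are
\[
\bfe_\ell(u)=\tfrac12\|\bar u_\ell\|^2,\quad\tau_\ell(u)=\varphi_\ell*(u\otimes u)-\bar u_\ell\otimes\bar u_\ell,\quad\Pi_\ell(u)=-\nabla\bar u_\ell:\tau_\ell(u).
\]
Mollifying (\ref{nse}) shows that every solution satisfies
\begin{equation}\label{balance}
\frac d{ds}\bfe_\ell(u)=-\lgl\Pi_\ell(u)\rgl-\nu\|\nabla\bar u_\ell\|^2.
\end{equation}
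Thus a positive flux carries energy toward small scales.

Fix a weight $\psi\in C^\infty(\T^d)$ with $\lgl\psi\rgl=1$. The \emph{localized flux} and the \emph{truncated flux} are
\[
\Phi_\ell(u)=\lgl\psi\,\Pi_\ell(u)\rgl,\qquad\Psi_\ell(u)=\lgl\psi\,\mathbf 1_{\T^d\setminus\mathcal B}\,\Pi_\ell(u)\rgl,\qquad\mathcal B=\{|\nabla\bar u_\ell|>L\ell^{h-1}\}.
\]
In terms of the increments $z_i=\delta_{\ell y_i}u(x)$,
\begin{equation}\label{incr}
\Pi_\ell(u)=\frac1{2\ell}\int\varphi(y_2)\varphi(y_3)\,[\nabla\varphi(y_1)\cdot(z_2-z_3)]\,[z_1\cdot(z_2-z_3)]\,dy .
\end{equation}

We also consider the longitudinal structure function
\[
S_3(u,\ell)=\frac1{|S^{d-1}|}\int_{S^{d-1}}\lgl(\omega\cdot\delta_{\ell\omega}u)^3\rgl\,d\omega,\qquad\Sigma_\ell(u)=-\frac{d(d+2)}{12\,\ell}S_3(u,\ell).
\]
Let $\phi$ be the probability density $\frac{d(d+2)}{2|S^{d-1}|}(1-|y|^2)_+$. For smooth $u\in H$ we have (cf. \cite{DR,E1})
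\begin{equation}\label{S3}
\Sigma_\ell(u)=-(u\cdot\nabla(\phi_\ell*u),u)=\frac1{4\ell}\int\nabla\phi(y)\cdot\lgl\delta_{\ell y}u\,|\delta_{\ell y}u|^2\rgl\,dy.
\end{equation}
Indeed, after expanding the cube, $S_3$ is the spherical mean of $6\lgl(\omega\cdot u)^2\,\omega\cdot u(\cdot+\ell\omega)\rgl$. By the divergence theorem this equals
\[
\frac{12}{|S^{d-1}|}\Bigl\lgl u_iu_j\int_{|y|<1}y_iu_j(\cdot+\ell y)\,dy\Bigr\rgl,
\]
which is the first identity. The second follows by expanding the product and using that $\nabla\phi$ is odd and $\nabla\cdot u=0$. The middle expression in (\ref{S3}) defines $\Sigma_\ell$ and $S_3$ on all of $H$, consistently with the usual definition on $L^3$.

The next definition collects what we need about these quantities.

\begin{defin}\label{ff}
A family $F_\ell$ of cubic forms on $H$ is a \emph{flux functional} if the following hold.
\begin{enumerate}
\item[(a)] $|F_\ell(u)|\lesssim\ell^{-1-d/2}\|u\|^3$.
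\item[(b)] For some weight $\psi$ as above and all continuous $u\in H$,
\[
F_\ell(u)=\ell^{-1}\Bigl\lgl\psi\int_{(\R^d)^n}\cP(y;\delta_{\ell y_1}u,\dots,\delta_{\ell y_n}u)\,dy\Bigr\rgl .
\]
Here $\cP(y;z)$ is a homogeneous cubic polynomial in $z$ with compactly supported $BV$ coefficients, and $\cP(Oy;Oz)=\cP(y;z)$ for all orthogonal $O$.
\item[(c)] With $\psi$ replaced by $1$, this expression equals $-(u'\cdot\nabla(\phi_\ell*u'),u')$, where $\hat u'(k)=b(\ell k)\hat u(k)$. The function $b$ is real, radial, bounded and continuous. The kernel $\phi$ is a radial, compactly supported probability density, and $\chi=\hat\phi$ satisfies $|\chi|+|\nabla\chi|\lesssim(1+|k|)^{-5/2}$.
\end{enumerate}
\end{defin}

Both $\Phi_\ell$ and $\Sigma_\ell$ are flux functionals with $b=1$. For $\Phi_\ell$ the kernel is $\varphi*\varphi$. For $\Sigma_\ell$ the function $\chi$ is a multiple of the Bessel quotient $|k|^{-d/2-1}J_{d/2+1}(|k|)$, which has the required decay. In both cases (a) follows by estimating the mollified gradient in $L^\infty$.

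By (b), the derivative of $F_\ell$ is $DF_\ell(v)z=(\Theta_\ell(v),z)$, where
\[
\Theta_\ell(v)=\ell^{-1}\sum_i\int\delta_{-\ell y_i}\bigl(\psi\,\partial_{z_i}\cP(y;\delta_{\ell y_1}v,\dots,\delta_{\ell y_n}v)\bigr)\,dy .
\]
Each increment is $O(\ell^h[v]_h)$ and has H\"older seminorm at most $2[v]_h$. Therefore
\begin{equation}\label{Theta}
\|\Theta_\ell(v)\|_\infty\lesssim\ell^{2h-1}[v]_h^2,\qquad[\Theta_\ell(v)]_h\lesssim\ell^{h-1}[v]_h^2 .
\end{equation}

We first check that the datum itself carries very little flux.

\begin{lem}\label{init}
Let $\sigma=\min\{2,\,d/2+3h-1\}$. Almost surely, $|F_\ell(u_0)|\preceq\ell^\sigma$.
\end{lem}

\begin{proof}
The variable $F_\ell(u_0)$ has components in the first and third Wiener chaos only. The first is
\[
\ell^{-1}\sum_i\int\kappa_i(y)\cdot\lgl u_0\,\delta_{-\ell y_i}\psi\rgl\,dy,\qquad\kappa_i=\E\,\partial_{z_i}\cP,\qquad\|\kappa_i\|_{L^1}\lesssim\ell^{2h}.
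\]
We have $\kappa_i(Oy)=O\kappa_i(y)$ for every symmetry $O$ of the cube. Hence $\int\kappa_i\otimes y_i\,dy$ is a multiple of $I$, and the second moments of $\kappa_i$ vanish. Expand $\psi$ by Taylor's formula and use $(u_0,\nabla\psi)=0$. This component is then $O(\ell^{2h+2}\|u_0\|)$.

The $K$-th dyadic block of the covariance of $u_0$ is the periodization of $K^{-2h}\mathcal S(Kx)$, with $\mathcal S$ a Schwartz function. Summing over $K$ gives, for $|r|,|r'|\lesssim\ell$ and $x\in[-\pi,\pi]^d$,
\[
|\E\,\delta_ru_0(0)\otimes\delta_{r'}u_0(x)|\lesssim\ell^2(\ell+|x|)^{2h-2}.
\]
By Wick's formula, the third component has variance at most
\[
C\ell^4\int_{[-\pi,\pi]^d}(\ell+|x|)^{6h-6}\,dx\lesssim\ell^{2\sigma}\log(1/\ell).
\]
Apply (\ref{net}) on a grid of mesh $2^{-Cj}$ in $\ell\in[2^{-j-1},2^{-j}]$. On this interval $\ell\mapsto F_\ell(u_0)$ is $\frac13$-H\"older with constant $\lesssim4^j$, by (b) and (\ref{data}). So the bound extends from the grid to all $\ell$.
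\end{proof}

Let $B(v)=a-v\cdot\nabla v$ be the Euler vector field. The quartic form
\[
Q_\ell(v)=DF_\ell(v)B(v)
\]
is the time derivative of the flux along $v$. To describe its ensemble average, consider a triad $k+p+q=0$ of nonzero wave vectors. On $k^\perp\times p^\perp\times q^\perp$ define
\[
G_k(\xi_k,\xi_p,\xi_q)=(k\cdot\xi_q)(\xi_k\cdot\xi_p)+(k\cdot\xi_p)(\xi_k\cdot\xi_q),
\]
and define $G_p$, $G_q$ by permuting the indices. Then $G_k+G_p+G_q=0$. Writing arguments as subscripts, and with $U_k=|k|^{-2m}$, set
\[
G[\chi]=\chi_kG_k+\chi_pG_p+\chi_qG_q,\qquad W=U_pU_qG_k+U_kU_qG_p+U_kU_pG_q .
\]
A dot between two such forms denotes their Hilbert-Schmidt product.

\begin{lem}\label{mean}
We have $\E\,Q_\ell(v_0)=(\eps_F+o(1))\,\ell^{4h-2}$, where
\begin{equation}\label{epsF}
\eps_F=-\frac16\iint_{\R^d\times\R^d}b_kb_pb_q\;G[\chi]\cdot W\,dk\,dq .
\end{equation}
\end{lem}

\begin{proof}
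By homogeneity of the law we may take $\psi=1$. Then
\[
F_\ell(v)=-\frac i6\sum_{k+p+q=0}b_{\ell k}b_{\ell p}b_{\ell q}\,G[\chi(\ell\,\cdot)](\hat v_k,\hat v_p,\hat v_q).
\]
Also $\xi\cdot\hat B_{-k}=\frac i2\sum_{p+q=-k}G_k(\xi,\hat v_p,\hat v_q)$ for $\xi\perp k$. Differentiating $F_\ell$ gives a factor three. In Wick's formula one pairing forces $k=0$ and drops out, and the other two are equal. After symmetrization,
\[
\E\,Q_\ell(v_0)=-\frac16\sum_{k+p+q=0}b_{\ell k}b_{\ell p}b_{\ell q}\,G[\chi(\ell\,\cdot)]\cdot W^M,
\]
where $W^M$ is $W$ with $U_k$ replaced by $\zeta(k/M)^2U_k$. This is $\ell^{4h-2}$ times a Riemann sum of mesh $\ell$ for (\ref{epsF}), cut off at the frequency $M\ell\to\infty$.

It remains to dominate the sum. By symmetry assume $|q|\le|p|\le|k|$, so that $|p|\ge|k|/2$. Write
\[
G[\chi]=(\chi_k-\chi_p)G_k+(\chi_q-\chi_p)G_q,\quad W=U_q(U_p-U_k)G_k+U_k(U_p-U_q)G_q .
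\]
Since $|G_k|\lesssim|k|$, $|G_q|\lesssim|q|$ and $|k|-|p|\le|q|$, we obtain
\begin{equation}\label{GW}
|G[\chi]|\lesssim|q|\min\{|k|^2,1,|q|^{-3/2}\},\qquad|W|\lesssim|q|^{1-2m}|k|^{-2m},
\end{equation}
uniformly in the cut-off. In terms of the moduli, the integrand is dominated by the measure
\begin{equation}\label{major}
|q|^{2-2h}|k|^{-2h}\min\{|k|^2,1,|q|^{-3/2}\}\,\frac{d|q|}{|q|}\frac{d|k|}{|k|},\qquad|q|\le|k|.
\end{equation}
For $1/4<h<1$ its two marginals are bounded by constant multiples of
\begin{equation}\label{marg}
\min\{|k|^{4-4h},|k|^{-2h}\}\frac{d|k|}{|k|}\qquad\text{and}\qquad|q|^{2-2h}\frac{d|q|}{|q|}.
\end{equation}
The first has finite mass. The majorant varies by a bounded factor on each lattice cell that occurs, so dominated convergence applies.
\end{proof}

The direction of the cascade is decided by the next computation.

\begin{lem}\label{sign}
Let $b=1$. Then $\eps_F>0$ if $d=3$, and $\eps_F<0$ if $d=2$. For $h=1/2$ the constant does not depend on $F$ and equals
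\begin{equation}\label{values}
\frac{5\pi^4}4\quad(d=3),\qquad-\frac{32\pi^2}9\,(3\log2-2)\quad(d=2).
\end{equation}
\end{lem}

\begin{proof}
By (\ref{major}), $\eps_F$ is holomorphic in the strip $1/4<\operatorname{Re}h<1$. Suppose first that $1/4<h<1/2$. By (\ref{GW}) the integral
\[
T(h)=\frac12\int G_k\cdot W\,dq,\qquad|k|=1,
\]
converges absolutely. Symmetry, scaling and Fubini's theorem give
\begin{equation}\label{mellin}
\eps_F=-|S^{d-1}|\,T(h)\,\mathcal M(h),\qquad\mathcal M(h)=\int_0^\infty\chi(\kappa)\kappa^{1-4h}\,d\kappa .
\end{equation}
Here $\mathcal M(h)>0$, since it is a positive multiple of $\int\phi(y)|y|^{4h-2}dy$. The function $\mathcal M$ continues across $h=1/2$ with polar part $1/(2-4h)$. For $1/2<h<1$ it equals $\int_0^\infty(\chi-1)\kappa^{1-4h}d\kappa<0$.

To compute $T$, let $\varpi=|k\wedge q|$. Let $e_k,e_p,e_q$ be the directions of $k,p,q$ rotated by a right angle in the plane of the triad. On these vectors,
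\[
(G_k,G_p,G_q)=\pm\frac\varpi{|k||p||q|}\bigl(|q|^2-|p|^2,\ |k|^2-|q|^2,\ |p|^2-|k|^2\bigr).
\]
If $d=3$, let $e$ be the unit normal to the plane. On $(e,e,e_q)$ we have $G_k=-G_p=\pm\varpi/|q|$ and $G_q=0$. The same holds on $(e,e_p,e)$ with $p$ and $q$ exchanged. The other components of $G_k$ vanish. So for $|k|=1$, with $X=|p|^2$ and $Y=|q|^2$,
\begin{align*}
\varpi^{-2}\,G_k\cdot W={}&\Bigl(\frac1X-\frac1Y\Bigr)\Bigl[\frac{Y-X}{X^mY^m}+\frac{1-Y}{Y^m}+\frac{X-1}{X^m}\Bigr]\\
&+(d-2)\Bigl[\frac{X^{-m}-1}{Y^{m+1}}+\frac{Y^{-m}-1}{X^{m+1}}\Bigr].
\end{align*}

Now $\varpi$ is the distance from $q$ to the axis of $k$. In cylindrical coordinates,
\[
\int_{\R^d}\varpi^2f(X,Y)\,dq=\frac{d-1}{2\pi}\int_{\R^{d+2}}f(X,Y)\,dq .
\]
Put $\mathsf n=d/2+1$ and $\mathsf g(x)=\Gamma(\mathsf n-x)/\Gamma(x)$. The Riesz composition formula \cite[Ch.~V]{St} states that
\[
J(x,y):=\int_{\R^{d+2}}X^{-x}Y^{-y}\,dq=\pi^{\mathsf n}\,\mathsf g(x)\,\mathsf g(y)\,\mathsf g(2\mathsf n-x-y),\qquad x,y<\mathsf n<x+y .
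\]

We may apply its meromorphic continuation term by term. To see this, split space into $\{|q|<\frac12\}$, $\{|p|<\frac12\}$ and the rest. By Taylor expansion at the singular point or at infinity, the integral of $X^{-x}Y^{-y}$ over each region is meromorphic. Its poles lie where $x-\mathsf n$, $y-\mathsf n$ or $\mathsf n-x-y$ is a nonnegative integer, and the three continuations add up to $J$. On each region all our monomials are integrable for $h$ in some half-plane. The full integrand is integrable on a larger half-plane, which contains $1/4<h<1/2$. The identity theorem therefore applies region by region.

The pure powers of $X$ or $Y$ drop out, since $\mathsf g(0)=0$. We are left with
\begin{align*}
\frac{2\pi}{d-1}\,T={}&\bigl[J(1,m)-J(1,m-1)\bigr]\\
&+\bigl[J(m+1,m-1)-J(m,m)+(d-2)J(m+1,m)\bigr]\\
={}&\frac d{\mathsf n-h}\,J(1,m)-\frac{(m-1+h)\bigl(1+(d-2)(1-2h)\bigr)}{mh}\,J(m,m),
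\end{align*}
where we used $\mathsf g(x)=x(\mathsf n-1-x)\,\mathsf g(x+1)$. The duplication formula turns this into
\begin{equation}\label{T}
T(h)=\frac{(d-1)\pi^{d/2}\,\Gamma(\frac d2+1)\Gamma(h)\Gamma(1-h)}{\Gamma(\frac d2+h)\,\Gamma(\frac d2+2-h)}\,\bigl(1-\rho_d(h)\bigr),
\end{equation}
with
\begin{align*}
\rho_3(h)&=\frac{4\cdot16^h}{3\sqrt\pi}\,\frac{(1-h)(\frac32-h)(\frac52-h)\,\Gamma(\frac32+2h)}{(\frac32+h)\,\Gamma(2+2h)},\\
\rho_2(h)&=\frac{16^h}4\,\frac{\Gamma(\frac12+h)\,\Gamma(3-h)}{\Gamma(2+h)\,\Gamma(\frac32-h)} .
\end{align*}
Both equal $1$ at $h=1/2$. By analytic continuation, (\ref{mellin}) with (\ref{T}) holds on the whole strip.

For $h\ge1/3$ we have $(\log\rho_3)'<\log16-\frac32-\frac67-\frac6{13}<0$. So for $d=3$ the function $T$ has the sign of $h-\frac12$.

For $d=2$, note that $\rho_2(1)=1$ and $\rho_2(h)\rho_2(1-h)=1$. Also $\log\rho_2$ is strictly concave on $[\frac12,1]$, because $(\log\Gamma)''(x)-(\log\Gamma)''(x+\frac32)$ decreases in $x$. So $T$ has the sign of $\frac12-h$.

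Together with the sign of $\mathcal M$, this settles the case $h\ne1/2$. At $h=1/2$ we get $\eps_F=\frac14|S^{d-1}|\,T'(\frac12)$. For $d=3$ the prefactor in (\ref{T}) is $3\pi^3/4$ and $\rho_3'(\frac12)=-\frac53$. For $d=2$ it is $8\pi/3$ and $\rho_2'(\frac12)=8\log2-\frac{16}3>0$. This gives (\ref{values}).
\end{proof}

\section{Energy Cascade}

Let $F_\ell$ be a flux functional. We first show that $Q_\ell(v(s))$ stays close to the ensemble average found in Lemma \ref{mean}.

The increments of $v$ satisfy
\[
(\partial_s+v\cdot\nabla_x+\delta_rv\cdot\nabla_r)\,\delta_rv=\delta_ra,\qquad\nabla_r\cdot\delta_rv=0 .
\]
Differentiate the formula in Definition \ref{ff}(b) and integrate by parts in $x$ and $y$. This gives
\[
Q_\ell(v)=\ell^{-1}\Bigl\lgl v\cdot\nabla\psi\int\cP\Bigr\rgl+\ell^{-2}\Bigl\lgl\psi\sum_i\int\delta_{\ell y_i}v\cdot\nabla_{y_i}\cP\Bigr\rgl+(\Theta_\ell(v),a).
\]
Here $\nabla_{y_i}$ acts only on the coefficients of $\cP$ and produces finite measures.

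Define $\tilde Q_\ell$ by dropping the first term and replacing $a$ with $P_{R/\ell}\,a$. By (\ref{ablock}) and (\ref{Theta}),
\[
|(\Theta_\ell,\Delta_Ka)|=|((1-P_{K/2})\Theta_\ell,\Delta_Ka)|\lesssim\ell^{h-1}K^{1-3h}[v]_h^4 .
\]
Summing over $K=2^jR/\ell$, $j\ge0$, we obtain
\begin{equation}\label{trunc}
|Q_\ell(v)-\tilde Q_\ell(v)|\lesssim\ell^{4h-2}\,(\ell^{1-h}+R^{1-3h})\,\|v\|_{C^h}^4 .
\end{equation}
For large $A_0$ and $A$ this is $o(1)\,\ell^{4h-2}$, both almost surely along $v$ and in expectation at $v_0$.

By (\ref{press}), the increments of the truncated acceleration are
\[
\delta_{\ell y}P_{R/\ell}\,a=\ell^{-1}\int\bigl(\cK_R(y-r)-\cK_R(-r)\bigr)[\delta_{\ell r}v\otimes\delta_{\ell r}v]\,dr .
\]
For bounded $y$ this kernel is $O(R^{d+2}(1+|r|)^{-d-2})$. Consequently,
\begin{equation}\label{quartic}
\tilde Q_\ell(v)=\ell^{-2}\Bigl\lgl\psi\int\mu(dy)\,[\delta_{\ell y_1}v,\dots,\delta_{\ell y_4}v]\Bigr\rgl
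\end{equation}
for a tensor-valued measure $\mu$ independent of $\ell$. At most two of the $y_i$ are unbounded on its support, and they both equal $r$. Since $h<1$, it follows that
\[
\int(1+|y|)^{1-h}\prod_{i=1}^4|y_i|^h\,d|\mu|\lesssim R^{d+2}.
\]

Substitute $x\mapsto X_s(x)$ in the spatial mean in (\ref{quartic}). This map preserves measure, and $|\psi\circ X_s-\psi|\preceq t$. By (\ref{frozen}),
\begin{equation}\label{drift}
|\tilde Q_\ell(v(s))-\tilde Q_\ell(v_0)|\preceq R^{d+2}\eta^h\,\ell^{4h-2},
\end{equation}
which is $o(1)\,\ell^{4h-2}$ for large $A_1$.

Next, $\|\delta_rz\|\le|r|\,\|\nabla z\|$, so (\ref{quartic}) also gives
\[
|D\tilde Q_\ell(v_0)P_Mz|\lesssim R^{d+2}\ell^{3h-1}[v_0]_h^3\,\|\nabla z\| .
\]
By (\ref{poinc}), the standard deviation of $\tilde Q_\ell(v_0)$ is $\preceq R^{d+2}\ell^{3h-1}$. For $t\in[2^{-j-1},2^{-j}]$ only boundedly many pairs $(M,R)$ occur. For each of them, $\tilde Q_\ell(v_0)$ and its mean are Lipschitz in $\ell$ on the range (\ref{range}), with constant $\lesssim2^{Cj}$. Applying (\ref{net}) on a fine grid in $\ell$, we get almost surely
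\begin{equation}\label{conc}
|\tilde Q_\ell(v_0)-\E\,\tilde Q_\ell(v_0)|\preceq R^{d+2}\ell^{1-h}\,\ell^{4h-2}.
\end{equation}
This is $o(1)\,\ell^{4h-2}$ for large $A$.

Combining (\ref{trunc}), (\ref{drift}), (\ref{conc}) and Lemma \ref{mean}, and integrating in time, we find
\begin{equation}\label{Fv}
F_\ell(v(s))=F_\ell(v_0)+(\eps_F+o(1))\,s\,\ell^{4h-2}.
\end{equation}

We now pass to the solution $u=v+w$. Expand
\[
F_\ell(u)=F_\ell(v)+(\Theta_\ell(v),w)+\tfrac12D^2F_\ell(v)[w,w]+F_\ell(w).
\]
The linear term is $\preceq\mathsf r$ by (\ref{Theta}) and Lemma \ref{rem}. The quadratic term is $\lesssim\ell^{h-1}[v]_h\|w\|^2\preceq\mathsf r$. This follows from (b) for smooth $w$, and from (a) by density in general. At $s=0$ the cubic term is also small, since
\[
|F_\ell(w(0))|\lesssim\ell^{-1}\|w(0)\|_\infty^3\preceq\ell^{-1}M^{-3h}\le\mathsf r .
\]
In view of (\ref{small}), we have the following.

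\begin{prop}\label{master}
Almost surely, for every solution and throughout the range (\ref{range}),
\[
F_\ell(u(s))=F_\ell(u_0)+\eps_F\,s\,\ell^{4h-2}+F_\ell(w(s))+o(1)\,t\,\ell^{4h-2}.
\]
\end{prop}

Two terms remain to be removed. Set
\begin{equation}\label{exps}
\alpha=\frac{4h-1}{(1-h)(4h-1+d/2)},\qquad\beta=\frac1{\sigma+2-4h}.
\end{equation}
Both are less than $1/(1-h)$, and $\alpha>\beta$ exactly when $h>2/5$. By Lemma \ref{init}, $F_\ell(u_0)$ is negligible in the \emph{inertial range}
\begin{equation}\label{inert}
\lambda L^A\le\ell\le t^\beta L^{-A}.
\end{equation}
By (a) and (\ref{wb}),
\[
\frac{|F_\ell(w)|}{t\ell^{4h-2}}\preceq L^{3hA_1}\,\frac{\lambda^{4h-1}}{\ell^{4h-1+d/2}} .
\]
So $F_\ell(w)$ is negligible if
\begin{equation}\label{upper}
\ell\ge t^\alpha L^A .
\end{equation}

Below this scale $w$ could concentrate in space, and we turn to the truncated flux. By (\ref{vb}), $|\nabla\bar v_\ell|\lesssim L^{1/2}\ell^{h-1}$. So for small $t$ we have $|\nabla\bar w_\ell|\ge\ell^{h-1}$ on $\mathcal B$, and $|\nabla\bar w_\ell|\le2L\ell^{h-1}$ off $\mathcal B$. Chebyshev's inequality gives
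\[
|\mathcal B|\lesssim\ell^{-2h}\|w\|^2\preceq(M\ell)^{-2h}.
\]
Since $\|\tau_\ell(w)\|_{L^1}\lesssim\|w\|^2$, the integral of $|\Pi_\ell(w)|$ off $\mathcal B$ is $\preceq\ell^{h-1}\|w\|^2$. On $\mathcal B$, expand (\ref{incr}) in powers of $w$ to get
\[
\bigl\lgl\mathbf 1_{\mathcal B}\,|\Pi_\ell(u)-\Pi_\ell(w)|\bigr\rgl\preceq\ell^{3h-1}|\mathcal B|+\ell^{2h-1}\|w\|\,|\mathcal B|^{1/2}+\ell^{h-1}\|w\|^2\preceq\ell^{h-1}\|w\|^2 .
\]
Hence
\begin{equation}\label{cut}
|\Psi_\ell(u)-\Phi_\ell(u)+\Phi_\ell(w)|\preceq\mathsf r .
\end{equation}
Together with Proposition \ref{master} and Lemma \ref{sign}, this establishes our main result.

\begin{thm}\label{main}
Let $d\in\{2,3\}$ and $1/3<h<1$, and fix $\varphi$ and $\psi$. There is $A=A(d,h)$ with the following property. For almost every $u_0$ and every $\gamma>0$ there is $t_0>0$ such that
\begin{equation}\label{casc}
1-\gamma\le\frac{\Psi_\ell(u(t))}{\eps_\Phi\,t\,\ell^{4h-2}}\le1+\gamma,\qquad|\mathcal B|\le\gamma,
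\end{equation}
for all $0<t\le t_0$, all $0\le\nu\le t^{(1+h)/(1-h)}$, all solutions $u$ with datum $u_0$, and all $\ell$ in the range (\ref{inert}).

If (\ref{upper}) also holds, the same bounds hold for $\Phi_\ell$ in place of $\Psi_\ell$, and for $\Sigma_\ell$ with the constant $\eps_\Sigma$.

The constants $\eps_\Phi$ and $\eps_\Sigma$ are deterministic and independent of $\psi$. They are positive if $d=3$ and negative if $d=2$.
\end{thm}

\begin{cor}\label{const}
Let $d=3$ and $h=1/2$. Almost surely, uniformly over $0\le\nu\le t^3$ and over all solutions,
\[
\Psi_\ell(u(t))=(1+o(1))\,\epsilon(t),\qquad\epsilon(t)=\tfrac54\pi^4\,t,
\]
for $t^2L^A\le\ell\le t^{1/2}L^{-A}$. For $t^{4/5}L^A\le\ell\le t^{1/2}L^{-A}$,
\[
\Phi_\ell(u(t))=(1+o(1))\,\epsilon(t),\qquad S_3(u(t),\ell)=-\bigl(\tfrac45+o(1)\bigr)\,\epsilon(t)\,\ell .
\]
For $d=2$ the same holds with $\epsilon(t)=-\frac{32}9\pi^2(3\log2-2)\,t$. The powers $t^{1/2}$ and $t^{4/5}$ become $t^{2/3}$ and $t$, and the coefficient $\frac45$ becomes $\frac32$.
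\end{cor}

For $h>1/2$ the discarded set does not affect the energy budget anywhere in (\ref{inert}). To see this, put $\phi=\varphi*\varphi$ and $g=\phi_\ell*v$. Then
\[
\bfe_\ell(u)=\bfe_\ell(v)+(g,w)+\bfe_\ell(w),\qquad\bfe_\ell(w)\preceq M^{-2h}.
\]
The change in $\bfe_\ell(v)$ is given by (\ref{balance}) with $\nu=0$ and by (\ref{Fv}). The term $F_\ell(v_0)$ there is negligible, since it differs from $F_\ell(u_0)$ by $\preceq\mathsf r$.

For the middle term use (\ref{weak}). Up to a gradient,
\[
\partial_sg+v\cdot\nabla g=\int(\nabla\phi_\ell(r)\cdot\delta_rv)\,\delta_rv\,dr,
\]
which is $\preceq\ell^{2h-1}$. Also $(w\cdot\nabla g,v)=(w\cdot\nabla g,v-g)$, with $|\nabla g|\preceq\ell^{h-1}$ and $|v-g|\preceq\ell^h$. Using (\ref{wb}), $M^{-h}\le\ell^h$ and $(\nu t)^{1/2}\le\lambda\le t\ell^h$, we see that $(g,w)$ changes by $\preceq t\ell^{2h-1}M^{-h}$.

Relative to $t^2\ell^{4h-2}$, the errors from $(g,w)$ and $\bfe_\ell(w)$ are $\preceq\eta^{-1}(M\ell)^{1-2h}$ and its square. They are $o(1)$ when $h>1/2$ and $A$ is large.

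If instead (\ref{upper}) holds, integrate (\ref{balance}) for $u$ using Proposition \ref{master}. The viscous term contributes $\preceq\nu t\ell^{2h-2}\le(\lambda/\ell)^{2h}t^2\ell^{4h-2}$. In either case we arrive at the following.

\begin{thm}\label{budget}
In the setting of Theorem \ref{main}, let $\ell$ lie in the range (\ref{inert}). If $h>1/2$, or if (\ref{upper}) holds, then
\[
\bfe_\ell(u_0)-\bfe_\ell(u(t))=\tfrac12\bigl(\eps_\Phi+o(1)\bigr)\,t^2\,\ell^{4h-2}.
\]
\end{thm}

\begin{obs}
At the lower end of (\ref{inert}) the flux has size $\ell^{3h-1}L^{-A(1-h)}$. Up to the logarithm, this is the dimensional value $|\delta_\ell u|^3/\ell$. The energy transferred in Theorem \ref{budget} is then, up to a logarithm, the whole energy $\ell^{2h}$ of the scale. For $h=1/2$ and $t=\nu^{1/3}$, the length $\lambda$ is comparable to the Kolmogorov length $(\nu^3/|\epsilon(t)|)^{1/4}$.
\end{obs}

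\begin{obs}
The cascade does not depend on the large scales. By the Cameron-Martin theorem \cite{Bo}, adding any smooth field in $H$ to $u_0$ gives an equivalent law. All the conclusions therefore hold for these inhomogeneous data, with the same constants.
\end{obs}

\section{Locality of the averaged flux}

To identify the scales that carry the flux, we remove the others from the solution. For integers $j,j'\ge1$ put
\[
u^{j,j'}=\bar u_{2^{-j}\ell}-\bar u_{2^{j'}\ell}.
\]
This field retains $j$ octaves below $\ell$ and $j'$ octaves above it. With $\kappa=\varphi_{2^{-j}}-\varphi_{2^{j'}}$,
\[
\delta_{\ell y}u^{j,j'}=\int\bigl(\kappa(y'-y)-\kappa(y')\bigr)\,\delta_{\ell y'}u\,dy' .
\]
Substitute this in each factor of (\ref{incr}) and integrate out the old variables. It follows that $u\mapsto\Phi_\ell(u^{j,j'})$ is a flux functional. It has the same $\chi$ as $\Phi_\ell$, and
\[
b(k)=\hat\varphi(2^{-j}k)-\hat\varphi(2^{j'}k).
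\]
Denote its constant by $\eps^{j,j'}$.

Proposition \ref{master} and Lemma \ref{init} apply to this functional. So does (\ref{cut}), with $\mathcal B$ now defined by $u^{j,j'}$. Indeed, its proof uses only the bounds on $[v]_h$ and $\|w\|$, which the filter at most doubles. Thus, in the range (\ref{inert}),
\[
\Psi_\ell(u^{j,j'}(t))=(\eps^{j,j'}+o(1))\,t\,\ell^{4h-2}.
\]
The same holds for $\Phi_\ell$ under (\ref{upper}).

For a triad with $|q|\le|p|\le|k|$,
\[
|1-b_kb_pb_q|\lesssim\min\{1,4^{-j}|k|^2\}+\min\{1,4^{-j'}|q|^{-2}\},
\]
with a constant depending only on $\varphi$. Integrating the two terms against the two marginals in (\ref{marg}) gives
\[
|\eps^{j,j'}-\eps_\Phi|\le C\bigl(2^{-2hj}+2^{-2(1-h)j'}\bigr).
\]
Since $\eps_\Phi\ne0$, we may divide by the flux, and we obtain the locality theorem.

\begin{thm}\label{loc}
There is $C=C(d,h,\varphi)$ with the following property. For almost every $u_0$ and all $j,j'\ge1$ there is $t_0>0$ such that
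\[
\Bigl|\frac{\Psi_\ell(u^{j,j'}(t))}{\Psi_\ell(u(t))}-1\Bigr|\le C\bigl(2^{-2hj}+2^{-2(1-h)j'}\bigr)
\]
for all $t\le t_0$ and all $\nu$, $u$, $\ell$ as in Theorem \ref{main}. Under (\ref{upper}) the same holds for $\Phi_\ell$. In particular, for the constant flux of Corollary \ref{const} the relative error is at most $C(2^{-j}+2^{-j'})$.
\end{thm}

\begin{obs}
The infrared exponent $2(1-h)$ is twice the one that follows from H\"older regularity alone \cite{E2,CCFS}. Eyink and Aluie \cite{EA} argued that cancellations in the spatial average should produce a faster decay of this kind, and Theorem \ref{loc} confirms it in the present setting. As $h\downarrow1/3$ the exponent tends to Kraichnan's value $4/3$ \cite{Kr2}.
\end{obs}

\begin{obs}
At $h=1/3$ the error in (\ref{small}) is no longer small. The stress of the scales below $\lambda$, which we control only through their energy, can then be as large as the effect being computed. The Kolmogorov spectrum itself appears to require further information about those scales.
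\end{obs}

\begin{thebibliography}{99}
\bibitem{BKM} J. T. Beale, T. Kato and A. Majda, Remarks on the breakdown of smooth solutions for the 3-D Euler equations, \emph{Comm. Math. Phys.} 94 (1984).
\bibitem{BCPW} J. Bedrossian, M. Coti Zelati, S. Punshon-Smith and F. Weber, A sufficient condition for the Kolmogorov 4/5 law for stationary martingale solutions to the 3D Navier-Stokes equations, \emph{Comm. Math. Phys.} 367 (2019).
\bibitem{Bo} V. I. Bogachev, \emph{Gaussian Measures}, Amer. Math. Soc., 1998.
\bibitem{BD} E. Bru\`e and C. De Lellis, Anomalous dissipation for the forced 3D Navier-Stokes equations, \emph{Comm. Math. Phys.} 400 (2023).
\bibitem{CCFS} A. Cheskidov, P. Constantin, S. Friedlander and R. Shvydkoy, Energy conservation and Onsager's conjecture for the Euler equations, \emph{Nonlinearity} 21 (2008).
\bibitem{CP} A. Cheskidov and Q. Peng, Anomalous dissipation at Onsager-critical regularity, arXiv:2512.24568.
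\bibitem{CET} P. Constantin, W. E and E. S. Titi, Onsager's conjecture on the energy conservation for solutions of Euler's equation, \emph{Comm. Math. Phys.} 165 (1994).
\bibitem{DG} R. Dascaliuc and Z. Gruji\'c, Energy cascades and flux locality in physical scales of the 3D Navier-Stokes equations, arXiv:1101.2193.
\bibitem{Dr} T. D. Drivas, Mathematical theorems on turbulence, arXiv:2601.09619.
\bibitem{DR} J. Duchon and R. Robert, Inertial energy dissipation for weak solutions of incompressible Euler and Navier-Stokes equations, \emph{Nonlinearity} 13 (2000).
\bibitem{E1} G. L. Eyink, Local 4/5-law and energy dissipation anomaly in turbulence, \emph{Nonlinearity} 16 (2003).
\bibitem{E2} G. L. Eyink, Locality of turbulent cascades, \emph{Physica D} 207 (2005).
\bibitem{EA} G. L. Eyink and H. Aluie, Localness of energy cascade in hydrodynamic turbulence, I. Smooth coarse-graining, arXiv:0909.2386.
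\bibitem{FMRT} C. Foias, O. Manley, R. Rosa and R. Temam, Estimates for the energy cascade in three-dimensional turbulent flows, \emph{C. R. Acad. Sci. Paris S\'er. I} 333 (2001).
\bibitem{FF} J.-D. Fournier and U. Frisch, $d$-dimensional turbulence, \emph{Phys. Rev. A} 17 (1978).
\bibitem{FLB} U. Frisch, M. Lesieur and A. Brissaud, A Markovian random coupling model for turbulence, \emph{J. Fluid Mech.} 65 (1974).
\bibitem{I} P. Isett, Regularity in time along the coarse scale flow for the incompressible Euler equations, arXiv:1307.0565.
\bibitem{J} S. Janson, \emph{Gaussian Hilbert Spaces}, Cambridge Univ. Press, 1997.
\bibitem{K} A. N. Kolmogorov, Dissipation of energy in the locally isotropic turbulence, \emph{Dokl. Akad. Nauk SSSR} 32 (1941).
\bibitem{Kr1} R. H. Kraichnan, Inertial ranges in two-dimensional turbulence, \emph{Phys. Fluids} 10 (1967).
\bibitem{Kr2} R. H. Kraichnan, Inertial-range transfer in two- and three-dimensional turbulence, \emph{J. Fluid Mech.} 47 (1971).
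\bibitem{L} J. Leray, Sur le mouvement d'un liquide visqueux emplissant l'espace, \emph{Acta Math.} 63 (1934).
\bibitem{N} M. Novack, Scaling laws and exact results in turbulence, \emph{Nonlinearity} 37 (2024).
\bibitem{PR} I. Proudman and W. H. Reid, On the decay of a normally distributed and homogeneous turbulent velocity field, \emph{Phil. Trans. Roy. Soc. London A} 247 (1954).
\bibitem{St} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton Univ. Press, 1970.
\end{thebibliography}

\end{document}
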